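\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title{Algebraic and spatial extensions of lattices\\ within quasivarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every modular lattice embeds into an algebraic spatial lattice satisfying the same identities. Santocanale and Wehrung asked whether quasi-identities can be retained too, with the extension required to be algebraic, or spatial, or both. We show that in all three cases they cannot. Indeed, there is a finitely generated modular lattice which, within its quasivariety, has neither a complete extension nor a spatial one. In the algebraic case we locate the boundary exactly: the members of a modular variety all have the required extensions if and only if the variety omits $M_{3,3}$. The same condition decides whether canonical extensions preserve quasi-identities. We also answer a question of Wehrung by constructing a lower bounded lattice with no dually algebraic join-semidistributive extension.
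\end{abstract}

\section{Introduction}\label{intro}

Geometric methods in lattice theory depend on two resources: compact elements, which reduce infinite joins to finite ones, and points, which allow elements to be treated as sets. A given lattice may have neither, and one then looks for an extension which supplies them while obeying the same laws. When the laws are identities, the first resource costs nothing. The ideal lattice of a lattice $L$ with zero is algebraic and lies in the variety generated by~$L$.

The second resource is harder to secure. Herrmann, Pickering and Roddy~\cite{HPR} proved that every modular lattice embeds, within its variety, into a lattice which is both algebraic and spatial. Santocanale and Wehrung~\cite{SW} obtained the same conclusion for $n$-distributive lattices, and showed that it fails for lattices in general.

Many natural conditions on lattices, such as the absence of a given finite simple sublattice, are expressed by quasi-identities rather than identities. This leads to the following question, which is Problem~5 of~\cite{SW}.
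\begin{quote}
Can every modular lattice be embedded, within its \emph{quasivariety}, into some algebraic (spatial, algebraic spatial, respectively) lattice?
\end{quote}
Our main purpose is to answer all three parts of this question, in the negative.

The closest earlier results of which we are aware are due to Wehrung~\cite{W}. He showed that the subspace lattice of an infinite-dimensional vector space has no complete extension which is both upper and lower continuous. That lattice, however, is itself algebraic and spatial. He also found a locally finite lower bounded lattice with no complete, upper continuous, join-semidistributive extension. This example has no modular counterpart, because a join-semidistributive modular lattice is distributive. On the positive side, he proved that every lower bounded lattice has a complete, lower continuous, join-semidistributive extension. He then asked \cite[Problem~3]{W} whether the extension can be taken to be dually algebraic. We shall show that it cannot.

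Section~\ref{frame} collects the notions we need and relates algebraic extensions to ideal lattices. In Section~\ref{tol} we treat the algebraic case, using a lattice of relation-preserving maps from $\omega$ into a fixed finite simple lattice. The maps are required to vanish eventually, and this excludes a copy of the simple lattice; the copy reappears in every upper continuous extension. Theorem~\ref{boundary} shows that this one example accounts for the failure in every modular variety in which failure occurs. The question of when a finite lattice of ideals can be pulled back to the original lattice is the classical one of transferability (see \cite{BH,GGP}). The feature of our example is that it lies in the variety generated by the finite lattice concerned.

A locally finite example can never settle the spatial case, and so Section~\ref{groups} takes a different route. There we use von Neumann's frames~\cite{vN} to turn elementary facts about finitely generated abelian groups into quasi-identities. These rule out points and countable joins at the same time (Theorem~\ref{nospatial}). Section~\ref{lower} answers Wehrung's question (Theorem~\ref{nodual}). The last three sections can be read independently of one another.

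\section{The framework for the examples}\label{frame}

Lattices are non-empty, and bounds are not included in the signature. We write $\V(L)$ and $\Q(L)$ for the variety and the quasivariety generated by a lattice~$L$. Quasivarieties are closed under sublattices, products, reduced products and directed unions. We say that $L$ \emph{embeds within its quasivariety} into $K$ if $L$ embeds into $K$ and $K\in\Q(L)$. Embeddings are not required to preserve infinite joins or meets. The lattice of non-empty ideals of $L$ is denoted by $\Id L$.

A lattice is \emph{upper continuous} if it is complete and $x\wedge\bigvee D=\bigvee_{d\in D}(x\wedge d)$ for every element $x$ and every up-directed subset~$D$. \emph{Lower continuity} is defined dually. Algebraic lattices are upper continuous, and dually algebraic lattices are lower continuous.

An element $p$ is a \emph{point} if there is a greatest element strictly below it. A lattice is \emph{spatial} if, whenever $a\nleq b$, there is a point $p$ with $p\le a$ and $p\nleq b$. A spatial lattice need not be complete.

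Following Gehrke and Harding~\cite{GH}, the \emph{canonical extension} $L^\delta$ of a bounded lattice $L$ is the complete lattice containing $L$ which is determined by two conditions. First, every element is a join of meets, and a meet of joins, of elements of~$L$ (density). Second, if $A,B\subseteq L$ and $\bigwedge A\le\bigvee B$, then the same inequality holds for some finite subsets of $A$ and $B$ (compactness).

The following observation is well known.

\begin{lem}\label{ideals}
Let $L$ be a sublattice of $K$, where $K$ is either upper continuous or the canonical extension of~$L$. Then $I\mapsto\bigvee I$ is a lattice homomorphism from $\Id L$ to~$K$.
\end{lem}

\begin{proof}
Joins are clearly preserved. Let $I,J\in\Id L$. If $K$ is upper continuous, then
\[
\textstyle\bigvee I\wedge\bigvee J=\bigvee\{\,i\wedge j\mid i\in I,\ j\in J\,\}=\bigvee(I\cap J).
\]
Now let $K=L^\delta$, and let $k\le\bigvee I\wedge\bigvee J$ be a meet of elements of~$L$. Compactness gives $i\in I$ and $j\in J$ above $k$, so that $k\le i\wedge j\in I\cap J$. By density, $\bigvee I\wedge\bigvee J\le\bigvee(I\cap J)$. The reverse inequality is trivial.
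\end{proof}

It follows that, for a quasivariety as a whole, no other method of producing algebraic extensions can succeed where ideal lattices fail.

\begin{prop}\label{criterion}
For a quasivariety $\cQ$ of lattices the following are equivalent:
\begin{itemize}
\item[\upshape(i)] every member of $\cQ$ embeds into an algebraic member of $\cQ$;
\item[\upshape(ii)] every member of $\cQ$ embeds into an upper continuous member of $\cQ$;
\item[\upshape(iii)] $\Id L\in\cQ$ for every $L\in\cQ$.
\end{itemize}
\end{prop}

\begin{proof}
Certainly (i) implies (ii). Let $L\in\cQ$. Form the reduced power $L^*$ of $L$, indexed by the non-empty finite subsets $F$ of $L$, modulo the filter generated by the sets $\{\,F\mid F\supseteq F_0\,\}$. Then $L^*\in\cQ$, and we regard $L$ as a sublattice of~$L^*$.

Assume (ii), and let $K\in\cQ$ be an upper continuous extension of~$L^*$. Given $I\in\Id L$, choose $i_0\in I$ and let $u_I\in L^*$ be the class of the map $F\mapsto\bigvee\bigl((F\cap I)\cup\{i_0\}\bigr)$. An element of $L$ lies below $u_I$ if and only if it belongs to~$I$. In $K$ we have $\bigvee I\le u_I$, and hence $I=\{\,x\in L\mid x\le\bigvee I\,\}$. So the homomorphism in Lemma~\ref{ideals} is injective, and (iii) holds.

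Assume (iii). The class of the map $F\mapsto\bigwedge F$ is a lower bound for $L$ in~$L^*$. The principal filter $L'$ which it generates belongs to $\cQ$, contains $L$ and has a zero. Then $\Id L'$ is an algebraic member of $\cQ$ into which $L$ embeds.
\end{proof}

Spatial extensions behave quite differently, as long as completeness is not demanded.

\begin{prop}\label{locfin}
Every locally finite lattice embeds, within its quasivariety, into a spatial lattice.
\end{prop}

\begin{proof}
A locally finite lattice embeds into an ultraproduct of its finite sublattices. Finite lattices are spatial, and being spatial is a first-order property.
\end{proof}

\section{Algebraic extensions obstructed by a tolerance}\label{tol}

For a cardinal $\kappa\ge3$, let $M_\kappa$ be the lattice of length two with $\kappa$ atoms. The lattice $M_{3,3}$ is the union of two copies of $M_3$ which share an edge:
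\[
0<p,\,q,\,v<w\qquad\text{and}\qquad v<w,\,r,\,s<1 .
\]
It has eight elements, and it is simple and modular.

Let $S$ be a finite simple lattice. We call $\lambda\colon S\to S$ a \emph{lowering map} if
\begin{itemize}
\item[(L1)] $\lambda$ preserves binary joins, and $\lambda(x)\le x$ for all $x\in S$;
\item[(L2)] $\lambda(1)\ne0$, but $\lambda^e(1)=0$ for some~$e$.
\end{itemize}
On $M_{3,3}$ we obtain such a map by putting $\lambda(x)=0$ if $x\le w$, and $\lambda(x)=v$ otherwise. This is an instance of a general construction. Recall that a \emph{tolerance} on $S$ is a reflexive and symmetric sublattice of~$S^2$.

\begin{lem}\label{lowering}
A finite simple lattice $S$ has a lowering map whenever it has a tolerance $T$ other than equality and~$S^2$.
\end{lem}

\begin{proof}
Let $\lambda(x)$ be the least $y$ with $(x,y)\in T$, so that $\lambda(x)\le x$. If $x\le x'$, then $(x,x\wedge\lambda(x'))\in T$, and so $\lambda$ is order-preserving. Since also $(x\vee x',\lambda(x)\vee\lambda(x'))\in T$ for all $x,x'$, we have (L1). If $\lambda(1)=0$, then $(1,0)\in T$ and $T=S^2$.

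Finally, choose $e$ so that $x=\lambda^e(1)$ is fixed by~$\lambda$. If $y\ge x$ and $(y,y')\in T$, then $y'\ge\lambda(y)\ge x$. The transitive closure of $T$ is a congruence other than equality, and so is $S^2$. Hence $x=0$.
\end{proof}

Now fix a finite simple lattice $S$ with a lowering map $\lambda$, and define
\[
\rho=\{\,(x,y)\in S^2\mid\lambda(x)\le y\le x\,\}.
\]
By (L1), $\rho$ is a reflexive relation and a sublattice of~$S^2$. Let $L_0$ consist of the maps $f\colon\omega\to S$ such that $(f(n),f(n+1))\in\rho$ for all $n$, and $f(n)=0$ for all large~$n$. Let $L_S$ be obtained by adjoining to $L_0$ the constant map~$\mathbf 1$. Then $L_S$ is a countable bounded sublattice of $S^\omega$, and $L_0$ is an ideal of it. In particular, $L_S$ lies in $\V(S)$ and is locally finite.

\begin{lem}\label{omit}
Every homomorphism from $S$ to a member of $\Q(L_S)$ is constant.
\end{lem}

\begin{proof}
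The property in question is expressed by a quasi-identity in variables $x_a$, for $a\in S$. Its premises are the equations $x_a\vee x_b=x_{a\vee b}$ and $x_a\wedge x_b=x_{a\wedge b}$, and its conclusion is $x_0=x_1$. So it is enough to consider a homomorphism $\sigma\colon S\to L_S$.

Suppose that $\sigma$ is not constant, and hence is injective. By (L2), $S$ has more than two elements. Its top is therefore join-reducible, since otherwise $\{1\}$ and its complement would be the blocks of a congruence. As $\mathbf 1$ is join-irreducible in $L_S$, it follows that $\sigma(1)\in L_0$.

For each $n$, the endomorphism $\sigma_n\colon x\mapsto\sigma(x)(n)$ of $S$ is either constant or an automorphism, and at least one $\sigma_n$ is an automorphism. For such an $n$ we have
\[
\sigma_{n+1}(0)\le\sigma_n(0)=0\qquad\text{and}\qquad\sigma_{n+1}(1)\ge\lambda(\sigma_n(1))=\lambda(1)>0 .
\]
Thus $\sigma_{n+1}$ is an automorphism as well. By induction $\sigma(1)(m)=1$ for all large $m$, which contradicts $\sigma(1)\in L_0$.
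\end{proof}

Had we not insisted that our maps vanish eventually, the constant maps would have provided a copy of~$S$. The next lemma shows that they survive in the form of ideals.

\begin{lem}\label{recover}
For $x\in S$ let $I_x=\{\,f\in L_0\mid f(0)\le x\,\}$. Then $x\mapsto I_x$ is a homomorphism from $S$ to $\Id L_S$. Moreover, $I_0$ contains only the zero of $L_S$, while $I_1$ contains a non-zero element.
\end{lem}

\begin{proof}
Each $I_x$ is an ideal, and $I_{x\wedge y}=I_x\cap I_y$. For $N\in\omega$ define
\[
f_{x,N}(n)=\begin{cases}x&\text{if }n\le N,\\ \lambda^{n-N}(x)&\text{if }n>N.\end{cases}
\]
By (L1) and (L2), we have $f_{x,N}\in I_x$ and $f_{x\vee y,N}=f_{x,N}\vee f_{y,N}$. The members of $L_0$ are decreasing sequences. Hence, if $f\in I_{x\vee y}$ vanishes beyond $N$, then $f\le f_{x,N}\vee f_{y,N}$. This proves that $I_{x\vee y}=I_x\vee I_y$. It also shows that $I_0$ is the zero ideal. Finally, $f_{1,0}$ is a non-zero element of~$I_1$.
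\end{proof}

\begin{prop}\label{noalg}
The lattice $L_S$ does not embed, within its quasivariety, into any upper continuous lattice. Neither $\Id L_S$ nor $(L_S)^\delta$ belongs to $\Q(L_S)$.
\end{prop}

\begin{proof}
Let $K$ be an upper continuous extension of $L_S$, or its canonical extension. By Lemmas~\ref{ideals} and~\ref{recover}, $x\mapsto\bigvee I_x$ is a non-constant homomorphism from $S$ to~$K$. So $K\notin\Q(L_S)$, by Lemma~\ref{omit}. The same lemma applies to the homomorphism $x\mapsto I_x$ into $\Id L_S$.
\end{proof}

Taking $S=M_{3,3}$ disposes of the algebraic and the algebraic spatial parts of the question of Santocanale and Wehrung. To see that this choice of $S$ is the best possible, we call on a theorem of J\'onsson~\cite{J}: if a variety of modular lattices omits $M_{3,3}$, then its subdirectly irreducible members have length at most two. Each of them is therefore a two-element chain or some~$M_\kappa$.

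The next lemma is known (see Gr\"atzer and Lakser~\cite{GL}). We include a proof, since it is short.

\begin{lem}\label{small}
Let $\cV$ be a variety of modular lattices with $M_{3,3}\notin\cV$, and let $L\in\cV$. Then every subdirectly irreducible homomorphic image of $L$ belongs to $\Q(L)$.
\end{lem}

\begin{proof}
For $n\ge3$ consider the terms
\[
o=\bigvee_{i<j}(x_i\wedge x_j),\qquad t=\bigwedge_{i<j}(x_i\vee x_j),\qquad z_i=o\vee(x_i\wedge t)
\]
in the variables $x_1,\dots,x_n$. We evaluate them in a subdirectly irreducible member of~$\cV$.

If the $x_i$ are distinct atoms of $M_\kappa$, then $o=0$, $t=1$ and $z_i=x_i$. Otherwise we may assume, after renumbering, that one of the following holds:
\begin{itemize}
\item $x_1=x_2$, in which case $t\le x_1\le o$;
\item $x_1=0$, in which case $t\le x_2\wedge x_3\le o$;
\item $x_1=1$, in which case $t\le x_2\vee x_3\le o$.
\end{itemize}
In each of these cases all the $z_i$ are equal to $o=o\vee t$. Consequently $\cV$ satisfies the identities $z_i\wedge z_j=o$ and $z_i\vee z_j=o\vee t$, for $i\ne j$.

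Now let $\varphi$ map $L$ onto $M_\kappa$, and let $n$ be finite with $3\le n\le\kappa$. Choose $x_1,\dots,x_n\in L$ whose images are distinct atoms. The elements $o,z_1,\dots,z_n,o\vee t$ form a sublattice of $L$, and $\varphi$ maps this bijectively onto a copy of~$M_n$. Since $M_\kappa$ is a directed union of such copies, $M_\kappa\in\Q(L)$. Finally, a two-element chain embeds into every non-trivial lattice.
\end{proof}

We now have both halves of the classification.

\begin{thm}[\textbf{Algebraic extensions}]\label{boundary}
For a variety $\cV$ of modular lattices the following are equivalent:
\begin{itemize}
\item[\upshape(i)] $M_{3,3}\notin\cV$;
\item[\upshape(ii)] every $L\in\cV$ embeds, within its quasivariety, into an algebraic spatial lattice;
\item[\upshape(iii)] every $L\in\cV$ embeds, within its quasivariety, into an algebraic lattice;
\item[\upshape(iv)] every $L\in\cV$ embeds, within its quasivariety, into an upper continuous lattice;
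\item[\upshape(v)] $\Id L\in\Q(L)$ for every $L\in\cV$;
\item[\upshape(vi)] $L^\delta\in\Q(L)$ for every bounded $L\in\cV$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (iv). Proposition~\ref{criterion}, applied to each $\Q(L)$, shows that (iv) implies (v). If $M_{3,3}\in\cV$, then $L_{M_{3,3}}\in\cV$, and both (v) and (vi) fail by Proposition~\ref{noalg}.

Now assume (i), and let $L\in\cV$. Then $L$ embeds into the product of its subdirectly irreducible images, and this product lies in $\Q(L)$ by Lemma~\ref{small}. The factors have finite length, so the product is algebraic and spatial. This gives~(ii).

Lemma~\ref{small} also shows that $\Q(L)$ is closed under homomorphic images, so that $\Q(L)=\V(L)$. Suppose that $L$ is bounded. It is a subdirect product of lattices from the class $\mathcal K$ of members of $\V(L)$ of length at most two. This class is closed under ultraproducts, and each of its members is its own canonical extension. By \cite[Section~6]{GH}, a class of bounded lattices closed under ultraproducts and canonical extensions generates a variety closed under canonical extensions. Hence $L^\delta\in\V(L)=\Q(L)$, and (vi) holds.
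\end{proof}

\section{Spatial and complete extensions obstructed by a frame}\label{groups}

By Proposition~\ref{locfin}, the examples of Section~\ref{tol} do have spatial extensions within their quasivarieties. For the remaining part of the question we turn to the lattice $G=\Sub(\Z^3)$ of subgroups of~$\Z^3$. This lattice is modular, and hence so is every member of $\Q(G)$.

A \emph{frame} in a lattice is a tuple $(a_1,a_2,a_3,c_2,c_3)$ such that, with $u=a_1\wedge a_2$, we have $a_3\wedge(a_1\vee a_2)=u$ and
\[
a_1\wedge c_j=a_j\wedge c_j=u,\qquad a_1\vee c_j=a_j\vee c_j=a_1\vee a_j\qquad(j=2,3).
\]
We shall use the following terms, which are taken from von Neumann's coordinatisation~\cite{vN}:
\begin{align*}
c&=(c_2\vee c_3)\wedge(a_2\vee a_3),\\
d_1&=c_2,\\
d_{k+1}&=(a_1\vee a_2)\wedge\bigl(c\vee((d_k\vee a_3)\wedge(c_3\vee a_2))\bigr),\\
m_k(x)&=a_1\wedge\bigl(c_2\vee(a_2\wedge(x\vee d_k))\bigr),\\
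h(x)&=a_1\wedge\bigl(d_2\vee(a_2\wedge(x\vee c_2))\bigr).
\end{align*}
For any frame in any lattice, each $m_k$ is an order-preserving map into the interval $[u,a_1]$.

We need to know what these terms mean for an arbitrary frame in~$G$, and not just for the obvious one.

\begin{lem}\label{coords}
Given a frame in $G$, let $A=a_1/u$, and identify $[u,a_1]$ with the lattice of subgroups of~$A$. Then, for every subgroup $X$ of $A$,
\[
m_k(X)=kX,\quad h(X)=\{\,t\in A\mid 2t\in X\,\},\quad a_1\wedge d_k=\{\,t\in A\mid kt=0\,\}.
\]
\end{lem}

\begin{proof}
Modulo $u$, the sum $a_1+a_2+a_3$ is direct, and $c_j$ is the graph of an isomorphism from $a_1$ to~$a_j$. So we may identify this sum with $A^3$ in such a way that the $a_i$ are the three summands and
\[
c_2=\{(t,-t,0)\},\qquad c_3=\{(t,0,-t)\}.
\]
Here and below $s$ and $t$ range over $A$, unless otherwise stated. It follows that $c=\{(0,-s,s)\}$.

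We claim that $d_k=\{(t,-kt,0)\}$. This holds for $k=1$. If it holds for $k$, then $(d_k\vee a_3)\wedge(c_3\vee a_2)=\{(t,-kt,-t)\}$. Joining with $c$ gives $\{(t,-kt-s,s-t)\}$, and intersecting with $a_1\vee a_2$ forces $s=t$. This proves the claim, and with it the formula for $a_1\wedge d_k$.

Next, $a_2\wedge(X\vee d_k)=\{\,(0,kt,0)\mid t\in X\,\}$. Joining with $c_2$ and intersecting with $a_1$ gives $kX$. In the same way $a_2\wedge(X\vee c_2)=\{\,(0,t,0)\mid t\in X\,\}$, and joining with $d_2$ and intersecting with $a_1$ gives $\{\,s\mid 2s\in X\,\}$.
\end{proof}

\begin{lem}\label{laws}
Let $K\in\Q(G)$. Suppose given a frame in $K$ such that $a_1\wedge d_2=a_1\wedge d_3=u$, and let $u\le x\le a_1$. Then
\begin{itemize}
\item[\upshape(i)] $x=m_2(x)\vee m_3(x)$;
\item[\upshape(ii)] if $x\le m_2(x)$ or $x\le m_3(x)$, then $x\le m_2(a_1)\wedge m_3(a_1)$.
\end{itemize}
\end{lem}

\begin{proof}
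Statement (i) is a quasi-identity, and (ii) is a pair of quasi-identities. So we may assume that $K=G$ and use Lemma~\ref{coords}. The group $A$ is finitely generated, and by hypothesis multiplication by $2$ and by $3$ are injective on it. Let $X$ be the subgroup corresponding to~$x$.

Part (i) says that $X=2X+3X$, which holds because $t=3t-2t$. For (ii), suppose that $X=2X$ or $X=3X$. As $X$ is finitely generated, it must have rank zero, and so it is finite. The injective maps $t\mapsto2t$ and $t\mapsto3t$ are then bijections of~$X$. Hence $X\subseteq 2A\cap3A$.
\end{proof}

The \emph{standard frame} in $G$ consists of the three coordinate subgroups, together with the subgroups generated by $(1,-1,0)$ and by $(1,0,-1)$. For this frame $A=\Z$, and so
\begin{equation}\label{standard}
a_1\wedge d_2=a_1\wedge d_3=u\qquad\text{and}\qquad a_1\nleq m_2(a_1)\wedge m_3(a_1).
\end{equation}

\begin{prop}[\textbf{Points}]\label{points}
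No lattice $K\in\Q(G)$ which contains a frame satisfying \eqref{standard} is spatial.
\end{prop}

\begin{proof}
Put $b=m_2(a_1)\wedge m_3(a_1)$. Since $a_1\nleq b$, it is enough to show that every join-irreducible element $p\le a_1$ lies below~$b$.

Let $x=u\vee p$. By modularity, $y\mapsto y\wedge p$ is an isomorphism from $[u,x]$ onto $[u\wedge p,p]$. Hence $x$ is not the join of two smaller elements of $[u,x]$. By Lemma~\ref{laws}(i), either $x=m_2(x)$ or $x=m_3(x)$. Now Lemma~\ref{laws}(ii) gives $p\le x\le b$.
\end{proof}

Thus $G$ itself, although it is algebraic, has no spatial extension within its quasivariety.

To exclude complete extensions as well we add one more generator. Let $G^*$ be the reduced power of $G$ over $\omega$, modulo the filter of cofinite sets. Then $G^*\in\Q(G)$, and the constant sequences give a copy of the standard frame in~$G^*$. For $k\in\omega$, let $y_k\in[u,a_1]$ be the class of the sequence whose $n$th term is $2^{\max(n-k,0)}\Z\times0\times0$. By Lemma~\ref{coords},
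\begin{equation}\label{chain}
y_{k+1}=h(y_k),\qquad y_k=m_2(y_{k+1}),\qquad y_0\nleq m_3(a_1).
\end{equation}
Let $L_G$ be the sublattice of $G^*$ generated by the standard frame and~$y_0$. The first equation in \eqref{chain} shows that it contains the whole chain $y_0\le y_1\le\cdots$.

\begin{prop}[\textbf{Joins}]\label{joins}
If $K\in\Q(G)$ contains $L_G$ as a sublattice, then the elements $y_k$ have no least upper bound in~$K$.
\end{prop}

\begin{proof}
Suppose that $x=\bigvee_k y_k$ exists in~$K$. Then $u\le x\le a_1$. For every $k$ we have $m_2(x)\ge m_2(y_{k+1})=y_k$, and therefore $m_2(x)\ge x$. By Lemma~\ref{laws}(ii), $y_0\le x\le m_3(a_1)$. This contradicts~\eqref{chain}.
\end{proof}

Since $\Q(L_G)\subseteq\Q(G)$, the last two propositions show that a single lattice answers every part of the question.

\begin{thm}[\textbf{Spatial and complete extensions}]\label{nospatial}
The lattice $L_G$ is modular and is generated by six elements. No lattice into which it embeds within its quasivariety is spatial, and no such lattice has joins for all its bounded increasing sequences. In particular, no such lattice is complete.
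\end{thm}

\section{Dually algebraic extensions of lower bounded lattices}\label{lower}

We now leave modular lattices and consider the quasivariety of \emph{join-semidistributive} lattices, defined by the law
\[
x\vee y=x\vee z\ \Longrightarrow\ x\vee y=x\vee(y\wedge z).
\]
A homomorphism is \emph{lower bounded} if the inverse image of each principal filter is either empty or has a least element. As in \cite{AG,W}, a lattice $L$ is \emph{lower bounded} if every homomorphism from a finitely generated free lattice to $L$ is lower bounded. Such lattices are join-semidistributive. We shall use the fact that finitely generated free lattices are lower bounded in this sense \cite[Chapter~II]{FJN}.

Our strategy is to force uncountably many infinite meets to be computed in a prescribed way, and then to show that no dually compact element can respect them all. The device for forcing a meet is due to Ern\'e; see the discussion of zipper distributivity in~\cite{W}.

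Let $H$ be the free lattice on $a,b,c$, with least element $0$. Define
\[
b_0=b,\quad c_0=c,\quad b_{n+1}=b\wedge(a\vee c_n),\quad c_{n+1}=c\wedge(a\vee b_n),
\]
and put $z_n=a\vee b_n$ and $z=a\vee(b\wedge c)$. The sequences $(b_n)$, $(c_n)$ and $(z_n)$ are decreasing. Sending $a,b,c$ to the three atoms of $M_3$ shows that $z_n\nleq z$ for every~$n$.

\begin{lem}\label{zipper}
If $H$ is a sublattice of a lower continuous join-semidistributive lattice $K$, then $\bigwedge_n z_n\le z$ in~$K$.
\end{lem}

\begin{proof}
Let $b'=\bigwedge_n b_n$ and $c'=\bigwedge_n c_n$. We have $a\vee b_{n+1}\le a\vee c_n$ and $a\vee c_{n+1}\le a\vee b_n$. Lower continuity therefore gives $\bigwedge_n z_n=a\vee b'=a\vee c'$. By join-semidistributivity this element equals $a\vee(b'\wedge c')$, which lies below~$z$.
\end{proof}

The second ingredient is a distributive lattice of sets. It is modelled on the classical example, based on finite injections from $\omega_1$ to $\omega$, which shows that the Rasiowa--Sikorski Lemma fails for $\aleph_1$ dense sets.

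Let $X$ be the set of maps $\xi\colon\omega_1\to\omega\cup\{\infty\}$ which take each finite value at most once. For $i\in\omega_1$ and $n\in\omega$ put
\[
U_{i,n}=\{\,\xi\in X\mid\xi(i)\ge n\,\}.
\]
For a non-empty finite $F\subseteq\omega_1$, let $D_F$ be the lattice of subsets of $X$ generated by $\emptyset$ and the sets $U_{i,n}$ with $i\in F$. Let $D$ be the union of the lattices~$D_F$. For $s\in\omega^F$ write $[s]=\bigcap_{i\in F}U_{i,s(i)}$.

\begin{lem}\label{sets}
\leavevmode
\begin{itemize}
\item[\upshape(i)] Each member of $D_F$ is a finite union of sets $[s]$ with $s\in\omega^F$ injective.
\item[\upshape(ii)] If $s\in\omega^F$ is injective, then $[s]$ is non-empty and join-prime in $D_F$. Moreover, for $i\in F$, the inclusion $[s]\subseteq U_{i,n}$ implies $n\le s(i)$.
\item[\upshape(iii)] If $i_0,\dots,i_n$ are distinct, then $U_{i_0,n}\cup\dots\cup U_{i_n,n}=X$.
\end{itemize}
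\end{lem}

\begin{proof}
Each member of $D_F$ is a finite union of sets $[t]$ with $t\in\omega^F$. Given $\xi\in[t]$, restrict $\xi$ to $F$ and replace its infinite values by large distinct integers. This yields an injective $s\ge t$ with $\xi\in[s]$. So $[t]$ is the union of the sets $[s]$, where $s$ ranges over the minimal injective maps above~$t$. There are only finitely many of these, by Dickson's Lemma. This proves~(i).

For (ii), let $\xi_s\in X$ extend $s$ by taking the value $\infty$ outside~$F$. Then $\xi_s\in[t]$ if and only if $t\le s$. Hence a member of $D_F$ contains $[s]$ if and only if it contains $\xi_s$, and the assertions follow.

Part (iii) holds because a member of $X$ takes a value less than $n$ at no more than $n$ places.
\end{proof}

We now attach a copy of $H$ to each $i\in\omega_1$. Let $W$ be the lattice of maps $w\colon\omega_1\to H$ whose support $\{\,i\mid w(i)\ne0\,\}$ is finite. Define
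\[
\theta(w)=\bigcup\,\{\,U_{i,n}\mid z_n\le w(i)\,\}.
\]
No $z_n$ equals $0$, and $U_{i,n}$ decreases as $n$ increases. So this union reduces to a finite one, and $\theta(w)\in D_F$ whenever $F$ contains the support of~$w$. The map $\theta$ is order-preserving. Let
\[
L_H=\{\,(U,w)\in D\times W\mid\theta(w)\subseteq U\,\},
\]
with the product order. This is a lattice of cardinality $\aleph_1$. Meets in it are formed coordinatewise, and joins are given by
\begin{equation}\label{join}
(U,w)\vee(U',w')=\bigl(U\cup U'\cup\theta(w\vee w'),\ w\vee w'\bigr).
\end{equation}
It is the directed union of the sublattices $L_F$, where $L_F$ consists of the pairs $(U,w)$ for which $U\in D_F$ and $w$ is supported in~$F$.

For $i\in\omega_1$ and $y\in H$, let $\iota_i(y)=(\theta(w),w)$, where $w$ takes the value $y$ at $i$ and the value $0$ elsewhere. The map $\iota_i\colon H\to L_H$ is injective, and it preserves joins by~\eqref{join}. It also preserves meets. Indeed, if $z_m\le y$ and $z_n\le y'$, then $z_{\max(m,n)}\le y\wedge y'$, while $U_{i,m}\cap U_{i,n}=U_{i,\max(m,n)}$.

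\begin{prop}\label{islower}
The lattice $L_H$ is lower bounded.
\end{prop}

\begin{proof}
Let $T$ be a finitely generated free lattice and $g\colon T\to L_H$ a homomorphism, and write $g(t)=(U_t,w_t)$. Call $\ell\in L_H$ \emph{good} if $\{\,t\mid g(t)\ge\ell\,\}$ is empty or has a least element. The zero of $L_H$ is good, and a finite join of good elements is good.

Given $\ell$, choose $F$ so that $L_F$ contains both $\ell$ and the image of~$g$. By Lemma~\ref{sets}(i), $\ell$ is a finite join of elements of the forms $\iota_i(y)$ and $([s],0)$, where $i\in F$ and $s\in\omega^F$ is injective. We show that all of these are good.

We have $g(t)\ge\iota_i(y)$ if and only if $w_t(i)\ge y$. The map $t\mapsto w_t(i)$ is a homomorphism from $T$ to $H$, and so is lower bounded. Hence $\iota_i(y)$ is good.

Now let $P=\{\,t\in T\mid[s]\subseteq U_t\,\}$, which is an up-set closed under binary meets. For $i\in F$, let $t_i$ be the least $t$ with $w_t(i)\ge z_{s(i)}$, if there is any such~$t$. Since $[s]\subseteq U_{i,s(i)}$, we have $t_i\in P$. Let $B$ be the finite set consisting of these elements $t_i$ and of those free generators of $T$ which lie in~$P$. We claim that
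\[
t\in P\ \Longrightarrow\ B\ne\emptyset\ \text{ and }\ \textstyle\bigwedge B\le t,
\]
and argue by induction on the length of a term representing~$t$.

The claim is clear for generators. If $t=t'\wedge t''$ lies in $P$, then so do $t'$ and $t''$, and the induction hypothesis applies to both. If $t=t'\vee t''$ lies in $P$, then by \eqref{join}
\[
[s]\subseteq U_{t'}\cup U_{t''}\cup\theta(w_t).
\]
By Lemma~\ref{sets}(ii), either one of $t'$ and $t''$ lies in $P$, or $[s]\subseteq U_{i,n}$ for some $i\in F$ and some $n$ with $z_n\le w_t(i)$. In the first case we use the induction hypothesis. In the second case $n\le s(i)$, so that $z_{s(i)}\le z_n\le w_t(i)$. Then $t_i$ exists and $t_i\le t$.

The claim is proved. It shows that $P$ is empty or has least element $\bigwedge B$, and so $([s],0)$ is good.
\end{proof}

\begin{thm}[\textbf{Dually algebraic extensions}]\label{nodual}
The lower bounded lattice $L_H$ does not embed into any dually algebraic join-semidistributive lattice.
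\end{thm}

\begin{proof}
Suppose that $L_H$ is a sublattice of such a lattice~$K$. Put
\[
e=(X,0),\qquad e_{i,n}=(U_{i,n},0),\qquad o=(\emptyset,0).
\]
Fix $i\in\omega_1$. For every $n$ we have $e_{i,n}\le e\wedge\iota_i(z_n)$. No $z_n$ lies below $z$, so the first coordinate of $\iota_i(z)$ is empty. As $K$ is lower continuous, Lemma~\ref{zipper} applied to $\iota_i(H)$ shows that, in $K$,
\[
\textstyle\bigwedge_n e_{i,n}\le e\wedge\iota_i(z)=o .
\]

Since $e\nleq o$ and $K$ is dually algebraic, there is a dually compact $m\in K$ with $o\le m$ and $e\nleq m$. Each sequence $(e_{i,n})_{n\in\omega}$ is decreasing, with meet below~$m$. So for every $i$ there is an $n(i)$ with $e_{i,n(i)}\le m$.

As $\omega_1$ is uncountable, some value $n$ is taken by $n(i)$ for infinitely many~$i$. Choose $n+1$ distinct such indices $i_0,\dots,i_n$. By Lemma~\ref{sets}(iii),
\[
e=e_{i_0,n}\vee\dots\vee e_{i_n,n}\le m,
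\]
which is a contradiction.
\end{proof}

The lattice of subquasivarieties of a quasivariety is dually algebraic and join-semidistributive, and so is the lattice of algebraic subsets of an algebraic lattice~\cite{G}. On the other hand, every lower bounded lattice embeds into a complete, lower continuous, join-semidistributive lattice \cite[Corollary~11.5]{W}. We deduce the following.

\begin{cor}
\leavevmode
\begin{itemize}
\item[\upshape(i)] There is a lower bounded lattice which embeds neither into a lattice of subquasivarieties nor into the lattice of algebraic subsets of an algebraic lattice.
\item[\upshape(ii)] There is a complete, lower continuous, join-semidistributive lattice with no dually algebraic join-semidistributive extension.
\end{itemize}
\end{cor}

Two natural refinements are not decided by our arguments. The proof of Theorem~\ref{nodual} depends on uncountability, and says nothing about countable lower bounded lattices. Also, Theorem~\ref{boundary} does not tell us whether the members of $\V(M_{3,3})$ have complete extensions within their quasivarieties when no continuity is demanded. The two published questions, however, are answered in full, and we record the answers together.

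\begin{thm}
\leavevmode
\begin{itemize}
\item[\upshape(i)] Problem~5 of~\cite{SW} has a negative answer in each of its three forms, and the finitely generated modular lattice $L_G$ is a counterexample to all of them.
\item[\upshape(ii)] For the members of a fixed modular variety, the algebraic and the algebraic spatial forms of that problem have a positive answer precisely when the variety omits $M_{3,3}$.
\item[\upshape(iii)] Problem~3 of~\cite{W} has a negative answer, with a counterexample of cardinality~$\aleph_1$.
\end{itemize}
\end{thm}

\end{document}
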